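\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\toprank}{\operatorname{rank}_{\mathrm{top}}}
\newcommand{\symbrank}{\operatorname{rank}_{\mathrm{symb}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Symbolic rank and topological rank]{The Exact Relation between Symbolic Rank and Topological Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Li proved that an infinite minimal binary subshift has finite symbolic rank if and only if it has finite topological rank. We determine all possible values of the two ranks. There is such a subshift with symbolic rank $n$, topological rank $K$, and longest run of $1$s of length $M\geq 1$ if and only if $\max\{2,n\}\leq K\leq (M+1)n^2$. The same construction gives, for every $n\geq 2$, a primitive substitution on $n$ letters whose subshift has topological rank $n^2$. We also characterize the essentially minimal subshifts of finite symbolic rank that have finite topological rank. The proofs rest on a formula for the topological rank in terms of prefix codes.
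\end{abstract}

\maketitle

\section{Introduction}

The rank of a measure-preserving transformation counts the stacks needed to obtain it by cutting and stacking (see \cite{Fe}). This paper compares two topological versions of that number.

The first is the topological rank of a Cantor system. It comes from the Bratteli--Vershik models of Herman--Putnam--Skau \cite{HPS}, and it counts towers in Kakutani--Rohlin partitions whose bases shrink to a point. Downarowicz--Maass \cite{DM} showed that a minimal system for which it is finite is an odometer or a subshift. Donoso--Durand--Maass--Petite \cite{DDMP} related it to the alphabet rank of $\mathcal S$-adic subshifts, and Golestani--Hosseini \cite{GH} and Espinoza \cite{Es} studied it under factor maps. The second is the symbolic rank, or spacer rank, of a binary subshift, introduced in \cite{GJ}. It counts the words needed at each stage when the subshift is built by concatenating words with runs of $1$s, called spacers, between them.

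Gao and Li \cite{GL} showed that the two finiteness conditions agree for infinite minimal subshifts $X\subseteq 2^\Z$. In one direction they proved
$$\toprank(X)\leq 4(M+1)\symbrank(X)^2,$$
where $M$ bounds the spacers \cite[Theorem 6.7 and Corollary 6.8]{GL}. In the other they proved that $X$ is conjugate to a subshift of symbolic rank at most $\toprank(X)$, and that $\symbrank(X)$ itself is finite \cite[Theorem 6.9 and Corollary 8.4]{GL}. Their examples show that the dependence on $M$ cannot be dropped. For symbolic rank $1$, the topological rank was computed by Arbul\'u--Durand \cite{AD}.

In this paper we find the exact relation for all ranks. Let $M(X)$ be the length of the longest run of $1$s in $X$; it is at most any bound on the spacers. We prove that every infinite minimal $X\subseteq 2^\Z$ satisfies
$$\max\{2,\symbrank(X)\}\ \leq\ \toprank(X)\ \leq\ (M(X)+1)\symbrank(X)^2,$$
and that every triple of positive integers allowed by these inequalities occurs (Theorem~\ref{thm:main}). In our examples the symbolic rank cannot be lowered by passing to a conjugate subshift. Thus the upper bound of \cite{GL} loses its factor $4$, the lower bound holds without a conjugacy, and neither can be improved further.

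The main point is the realization, which requires exact lower bounds for the topological rank. It also settles the corresponding extremal problem for the alphabet rank. By \cite[Theorem 4.1]{DDMP} and \cite{Es}, an infinite primitive $\mathcal S$-adic subshift of alphabet rank $n$ has topological rank at most $n^2$, and the closing section of \cite{DDMP} describes the bounds obtained there as far from optimal. We show that $n^2$ is attained by a primitive substitution for every $n\geq 2$ (Corollary~\ref{cor:subst}). For instance, $0\mapsto 01000$, $1\mapsto 10111$ gives topological rank $4$.

We also consider subshifts that are only essentially minimal. Here finite symbolic rank does not imply finite topological rank \cite[Proposition 6.10]{GL}. We show that the topological rank is finite exactly when either the runs of $1$s are bounded or there is a finite rank construction whose spacers tend to infinity (Corollary~\ref{cor:nonmin}).

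Our tool is a formula for the topological rank that involves neither recognizability nor a nested sequence of partitions (Theorem~\ref{thm:formula}). Its proof is a variant of the classical defect argument \cite[Chapter 1]{Lo}. Arguments of this type were used to obtain recognizability in \cite{BSTY}, \cite{DDMP} and \cite{Es}. The closest is that of Espinoza \cite[Theorem 1.3 and Section 3]{Es}, who makes proper directive sequences recognizable without increasing their rank, by the same elementary operations on words that we use. Keeping a marker on only one side of each cut lets us end with a prefix code, and our lower bounds depend on this. Two other ideas are borrowed. Indexing towers by pairs of consecutive words comes from \cite{DDMP} and \cite[Proposition 6.6]{GL}. Asymptotic points were used in \cite[Section 7]{DDMP} to bound the rank of the Thue--Morse subshift from below.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:formula} proves the formula. Section~\ref{sec:main} contains the inequalities, the examples and the main theorem. Section~\ref{sec:unbounded} treats unbounded spacers.

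\section{Preliminaries}\label{sec:prelim}

\subsection{Words and subshifts}
Alphabets are finite, and $\sigma(x)(k)=x(k+1)$ is the shift. We write $x[j,k)=x(j)\cdots x(k-1)$. A word $u$ \emph{precedes} position $j$ in $x$ if $x[j-|u|,j)=u$. The \emph{past} of $x$ is $x(-\infty,0)$. For a subshift $X$, let $L(X)$ be the set of nonempty finite words occurring in its points. A subshift is \emph{essentially minimal} if it has a unique minimal set.

Let $P$ be a finite set of nonempty words. A \emph{$P$-factorization} of a bi-infinite word is a decomposition of it into consecutive factors from $P$. The positions where the factors begin are its \emph{cuts}. We say that $P$ \emph{covers} $X$ if every point of $X$ has a $P$-factorization. A list of words is a \emph{prefix code} if no entry is a prefix of another entry; in particular its entries are distinct.

For a right-infinite word $V$, let $X_V$ be the set of bi-infinite words all of whose finite subwords occur in $V$.

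\begin{lemma}\label{lem:V}
Let $V$ be a right-infinite word.
\begin{enumerate}
\item A nonempty word belongs to $L(X_V)$ if and only if it occurs infinitely often in $V$.
\item If a tail of $V$ is a concatenation of words from $P$, then $P$ covers $X_V$.
\item If $X_V$ has a unique minimal set $Y$ and $u\in L(Y)$, then every sufficiently long subword of $V$ contains $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
A word in $L(X_V)$ has arbitrarily long left extensions occurring in $V$. Conversely, a word that occurs infinitely often occurs in a limit of shifts of $V$. This gives (1), and (2) follows by compactness. If (3) failed, compactness would give a point of $X_V$ avoiding $u$, whose orbit closure could not contain $Y$.
\end{proof}

\subsection{Topological rank}
Let $X$ be a subshift which is an essentially minimal Cantor system, with minimal set $Y$. A \emph{Kakutani--Rohlin partition} is a partition
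$$\cP=\{\sigma^jB_k : 1\leq k\leq d,\ 0\leq j<h_k\}$$
of $X$ into nonempty clopen sets, called atoms. It has $d$ \emph{towers}, of \emph{heights} $h_k$, and its \emph{base} is $B(\cP)=\bigcup_kB_k$. A sequence $(\cP_i)$ of such partitions is \emph{nested} if each refines the previous one, the atoms generate the topology, and the bases decrease to a single point. This point lies in $Y$, since each base meets $Y$.

By the correspondence with ordered Bratteli diagrams in \cite{HPS} (see also \cite[Section 2]{GL}), $\toprank(X)\leq K$ if and only if there is a nested sequence in which every partition has at most $K$ towers. Systems of topological rank $1$ are odometers, so $\toprank(X)\geq2$ for our subshifts. Applying a power of $\sigma$ to a nested sequence gives another nested sequence.

If $x(0)$ is constant on each atom of $\cP$, the $k$-th tower has a \emph{name}, the common value of $x[0,h_k)$ for $x\in B_k$. The times at which a point visits the base are then the cuts of a factorization into names. In a nested sequence, each name of $\cP_{i+1}$ is accordingly a concatenation of names of $\cP_i$.

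\subsection{Symbolic rank}
We follow \cite{GL}. Let $\cF$ be the set of finite binary words beginning and ending with $0$. A \emph{building} of a word $w$ from $S\subseteq\cF$ is an expression
$$w=u_11^{s_1}u_2\cdots u_k1^{s_k}u_{k+1},\qquad k\geq1,\quad u_j\in S,\quad s_j\geq 0.$$
The $s_j$ are its \emph{spacers}. Buildings of right-infinite words are defined in the same way.

A \emph{rank-$n$ construction} consists of sets $S_i=\{v_{i,1},\dots,v_{i,n_i}\}\subseteq\cF$, with $n_i\leq n$ and $S_0=\{0\}$, and a building of each $v_{i+1,j}$ from $S_i$, where that of $v_{i+1,1}$ starts with $v_{i,1}$. The spacers in these buildings are the spacers of \emph{level $i$}. The construction is \emph{proper} if $n_i=n$ and each building uses all the words of $S_i$, for every $i$. It is a construction of the word $V=\lim_iv_{i,1}$. Each word of $S_i$ has at least $2^i$ zeros, and $V$ is built from $S_i$ with spacers from levels $\geq i$.

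For a subshift $X\subseteq 2^\Z$, $\symbrank(X)$ is the least $n$ such that $X=X_V$ for some $V$ with a rank-$n$ construction, or $\infty$ if there is none. Put
$$M(X)=\sup\{m : 1^m \text{ occurs in a point of } X\}.$$
This is finite if and only if $1^\Z\notin X$. If $X$ is infinite and minimal, then $1\leq M(X)<\infty$. By Lemma~\ref{lem:V}(1), all but finitely many spacers in any building of $V$ are at most $M(X_V)$.

\section{A characterization of topological rank}\label{sec:formula}

Throughout this section $X$ is a subshift, over any alphabet, which is an essentially minimal Cantor system with minimal set $Y$.

For a nonempty word $u$, let $R_u$ be the set of nonempty words $w$ such that $uw$ ends with $u$. It is closed under concatenation and contains every word ending with $u$. It has two further properties.
\begin{enumerate}
\item[(R1)] If $w,ww'\in R_u$ and $w'$ is nonempty, then $w'\in R_u$.
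\item[(R2)] In a factorization of a bi-infinite word $x$ into words of $R_u$, the word $u$ precedes every cut. Conversely, if $u$ precedes both $j$ and $k>j$ in $x$, then $x[j,k)\in R_u$.
\end{enumerate}
For (R1), note that $uww'$ ends with both $uw'$ and $u$. For the first part of (R2), take a product of factors that ends at the given cut and is longer than $u$; this product lies in $R_u$. The second part is immediate.

For $u\in L(Y)$ define
$$\rho_X(u)=\min\{|P| : P\subseteq R_u \text{ and $P$ covers } X\}.$$
This is finite, since $u$ occurs with uniformly bounded gaps in the points of $X$. We call $P$ \emph{optimal} for $u$ if it attains the minimum and, subject to this, has the least total length $\sum_{w\in P}|w|$.

\begin{lemma}\label{lem:defect}
Let $w_1,\dots,w_d$ be a list of words in $R_u$ which is not a prefix code. Then there is a prefix code $Q\subseteq R_u$, of smaller total length and with $|Q|\leq d$, such that every $w_j$ is a concatenation of words of $Q$. If two distinct sequences in $\{1,\dots,d\}^\N$ give the same infinite concatenation, then $|Q|<d$.
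\end{lemma}

\begin{proof}
Repeat the following step as long as possible. If two entries are equal, delete one. Otherwise, if $w_k=w_jw'$ with $j\neq k$, replace $w_k$ by $w'$. By (R1) the list stays in $R_u$. The total length decreases at each step, so the process ends with a prefix code $Q$.

Suppose no deletion occurs. Each step converts a sequence of indices for the old list into one for the new list, with the same concatenation, by replacing every $k$ with $jk$. This conversion is injective, since it is undone by erasing the $j$ in front of each $k$. Distinct index sequences for a prefix code give distinct concatenations. Hence the same was true of the original list.
\end{proof}

\begin{proposition}\label{prop:optimal}
Let $P$ be optimal for $u\in L(Y)$. Then $P$ is a prefix code and every $x\in X$ has exactly one $P$-factorization. Let $B_w$ be the set of $x\in X$ whose factorization has the factor $w$ starting at $0$. Then the sets $\sigma^jB_w$, for $w\in P$ and $0\leq j<|w|$, form a Kakutani--Rohlin partition of $X$.
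\end{proposition}

\begin{proof}
By Lemma~\ref{lem:defect} and optimality, $P$ is a prefix code.

Suppose $x$ has two $P$-factorizations. Then a cut $j$ of one lies strictly inside a factor $w$ of the other, and splits it as $w=w'w''$. By (R2), $w',w''\in R_u$. Form a list from the words of $P\setminus\{w\}$ and two new entries $w'$ and $w''$. It has $|P|+1$ entries and the same total length as $P$. Replacing $w$ by $w'w''$ throughout both factorizations, we obtain two expansions of $x[j,\infty)$ over this list. One starts with the entry $w''$ and the other starts with a different entry. Lemma~\ref{lem:defect} gives a set $Q\subseteq R_u$ covering $X$, with $|Q|\leq|P|$ and smaller total length. This contradicts optimality.

The sets $\sigma^jB_w$ therefore partition $X$. They are nonempty because $|P|$ is minimal, and closed by the compactness of $P^\Z$. There are finitely many of them, so they are clopen.
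\end{proof}

\begin{theorem}\label{thm:formula}
We have $\toprank(X)=\sup_{u\in L(Y)}\rho_X(u)$.
\end{theorem}

\begin{proof}
Suppose $(\cP_i)$ is a nested sequence with at most $K$ towers in each partition, and let $u\in L(Y)$. The bases shrink to a point of $Y$. After applying a power of $\sigma$, we may assume that $u$ precedes $0$ in this point. For large $i$, the word $u$ precedes $0$ in every point of $B(\cP_i)$ and the towers of $\cP_i$ have names. These names cover $X$, and by (R2) they lie in $R_u$. Hence $\rho_X(u)\leq K$.

Conversely, suppose $\rho_X(u)\leq K$ for all $u\in L(Y)$. Let $\cP_0=\{X\}$. Given $\cP_i$, choose $y\in Y\cap B(\cP_i)$, and choose $r>i$ so that $x[-r,r)$ determines the atom of $\cP_i$ containing $x$. Put $u=y[-r,r)$, and let $\mathcal Q$ be the partition given by Proposition~\ref{prop:optimal}. It has at most $K$ towers. For $x\in\sigma^jB_w$ we have $x[-j-2r,|w|-j)=uw$. So $x[-2r,0)$ is constant on each atom of $\mathcal Q$, and equals $u$ on the base.

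Set $\cP_{i+1}=\sigma^{-r}\mathcal Q$. Then $x[-r,r)$ is constant on each atom of $\cP_{i+1}$, and equals $y[-r,r)$ on the base. Thus $\cP_{i+1}$ refines $\cP_i$ and $B(\cP_{i+1})\subseteq B(\cP_i)$. The diameters of the atoms and of the bases tend to $0$, so the sequence is nested. Hence $\toprank(X)\leq K$.
\end{proof}

\section{Symbolic rank and topological rank}\label{sec:main}

\subsection{From symbolic rank to topological rank}

\begin{theorem}\label{thm:upper}
Let $X\subseteq2^\Z$ be an essentially minimal Cantor system with $M(X)<\infty$. Then $\toprank(X)\leq (M(X)+1)\symbrank(X)^2$.
\end{theorem}

\begin{proof}
Let $X=X_V$, where $V$ has a rank-$n$ construction $(S_i)$, and let $u$ be a word of the minimal set. By Lemma~\ref{lem:V}(3), for large $i$ each $v\in S_i$ occurring in $V$ can be written as $v=\alpha_v\beta_v$ with $\alpha_v$ ending in $u$. A tail of $V$ is then a concatenation of the words
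$$\beta_v1^t\alpha_{v'},\qquad v,v'\in S_i,\quad 0\leq t\leq M(X).$$
These words end in $u$, so they lie in $R_u$. By Lemma~\ref{lem:V}(2), $\rho_X(u)\leq(M(X)+1)n^2$. Now apply Theorem~\ref{thm:formula}.
\end{proof}

\subsection{From topological rank to symbolic rank}

\begin{theorem}\label{thm:lower}
If $X\subseteq2^\Z$ is infinite and minimal, then $\symbrank(X)\leq\toprank(X)$.
\end{theorem}

\begin{proof}
Let $(\cP_i)_{i\geq1}$ be a nested sequence with at most $K$ towers in each partition, whose bases shrink to $x_0$. After a shift we may assume $x_0(0)=0$. Let $t\geq0$ be such that $01^t$ precedes $0$ in $x_0$. Discarding finitely many partitions, we may assume that all towers have names and that $x[-t-1,1)=01^t0$ on every base. Each name then has the form $v1^t$ with $v\in\cF$.

Since $x_0$ is not periodic, the least height in $\cP_i$ tends to infinity. Pass to a subsequence in which all heights in $\cP_1$ exceed $t+1$ and all heights in $\cP_{i+1}$ exceed those in $\cP_i$. Let $S_0=\{0\}$. For $i\geq1$ let $S_i$ be the set of $v$ such that $v1^t$ is a name of $\cP_i$, and let $v_{i,1}$ come from the tower containing $x_0$.

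Every word of $S_1$ has at least two zeros. Every name of $\cP_{i+1}$ is a concatenation of at least two names of $\cP_i$. Hence $(S_i)$ is a rank-$K$ construction of $V=x_0[0,\infty)$, and $X_V=X$ by minimality.
\end{proof}

We will compute symbolic ranks with the following version of a standard fact.

\begin{lemma}\label{lem:measures}
If $X\subseteq 2^\Z$ and $M(X)<\infty$, then $X$ has at most $\symbrank(X)$ ergodic invariant probability measures.
\end{lemma}

\begin{proof}
Let $X=X_V$, where $V$ has a rank-$n$ construction. Let $\phi(w,v)$ be the number of occurrences of $w$ in $v$, divided by $|v|$. Pass to a subsequence of levels along which $n_i$ is constant and $\phi(w,v_{i,j})$ converges for all $w$ and $j$. The limits are the cylinder values $\mu_j([w])$ of at most $n$ invariant probability measures $\mu_j$ on $2^\Z$.

Let $\mu$ be ergodic on $X$, with generic point $x$. By Lemma~\ref{lem:V}(2), for each $i$ the point $x$ factors into words $v_{i,j}1^t$ with $t\leq M(X)$. Count occurrences in long products of these factors, using $|v_{i,j}|\geq2^i$. This gives a probability vector $(p_{i,j})_j$ such that, for all $w$,
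$$\Big|\mu([w])-\sum_jp_{i,j}\,\phi(w,v_{i,j})\Big|\leq (M(X)+|w|)\,2^{-i}.$$
Letting $i\to\infty$ along a further subsequence, we see that $\mu$ is a convex combination of the $\mu_j$. Being ergodic, it is one of them.
\end{proof}

\subsection{A lower bound for the topological rank}

The next lemma gives a condition under which different points require different words of an optimal set.

\begin{lemma}\label{lem:sep}
Let $X$ be an infinite minimal subshift, let $F\subseteq X$ be finite, and let $r\geq1$. Suppose that any two distinct $x,x'\in F$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $x$ and $x'$ have the same past, and $x[0,r)\neq x'[0,r)$;
\item[(b)] for no $\ell\geq0$ is $x[-r,\ell)$ a suffix of the past of $x'$, and the same holds with $x$ and $x'$ exchanged.
\end{enumerate}
Then $\toprank(X)\geq|F|$.
\end{lemma}

\begin{proof}
Since $X$ is infinite, $L(X)$ has more than $(2r+1)|F|$ words of some one length. So we can choose $u\in L(X)$ that precedes no position of $[-r,r]$ in any point of $F$. Let $P$ be optimal for $u$. By (R2), each $x\in F$ has consecutive cuts $-p_x<-r$ and $q_x>r$. Put $w_x=x[-p_x,q_x)\in P$. By Theorem~\ref{thm:formula} it suffices to show that the words $w_x$ are distinct.

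Suppose $w_x=w_{x'}$ with $x\neq x'$, and say $\ell=p_{x'}-p_x\geq0$. Then $q_x=q_{x'}+\ell>\ell$, and
$$x[-r,\ell)=x'[-r-\ell,0).$$
So (b) fails and (a) holds.

By Proposition~\ref{prop:optimal}, having a cut at $0$ is a clopen condition. Since $x$ and $x'$ have the same past, they have the same cuts far enough to the left. Since $P$ is a prefix code, reading from a common cut to the right shows that they have the same cuts in all of $(-\infty,0]$. Therefore $\ell=0$, and $w_x=w_{x'}$ gives $x[0,r)=x'[0,r)$. This contradicts (a).
\end{proof}

\subsection{A family of examples}

Let $A=\{a_1,\dots,a_n\}$ be a set of letters, and let $*$ be an extra symbol which will play the role of a spacer. Fix a map $f:A\to A$ with $f\circ f=f$ and $f(a_1)=a_1$. Fix also a finite set
$$J\subseteq A\times\N\times f(A),\qquad |J|\geq2,$$
where $0\in\N$. A \emph{junction} is a word $a{*^t}b$ with $a,b\in A$ and $t\geq0$. It is \emph{allowed} if $(a,t,f(b))\in J$. We assume:
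\begin{enumerate}
\item[(J1)] $aa$ is allowed for every $a\in A$;
\item[(J2)] the directed graph on $A$ with an edge from $a$ to $b$ for each allowed junction $a{*^t}b$ is strongly connected.
\end{enumerate}
For every $b\in A$ there is an allowed junction $a{*^t}b$ other than $bb$. This follows from (J2) if $n\geq2$, and from $|J|\geq2$ if $n=1$.

Choose words $h_a$ over $A\cup\{*\}$, for $a\in A$, such that:
\begin{enumerate}
\item[(H1)] $h_a$ begins with $f(a)$, contains every letter of $A$, and does not end with $a$;
\item[(H2)] the junctions occurring in the words $h_aaa$, $a\in A$, are exactly the allowed ones.
\end{enumerate}
To obtain such an $h_a$, follow a walk that starts at $f(a)$, uses every edge, and finishes at $a$ by a junction other than $aa$. Then delete the last letter.

Fix integers $N_i>\max_a|h_a|$ for $i\geq1$, and define morphisms $\tau_i$ by
$$\tau_i(*)=*,\qquad \tau_i(a)=h_a\,a^{N_i}.$$
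We call $h_a$ the \emph{head} and $a^{N_i}$ the \emph{tail} of the block $\tau_i(a)$.

Finally, let $\kappa$ be either the identity or, for a given $M\geq1$, the binary coding
\begin{equation}\label{eq:kappa}
\kappa(*)=1,\qquad \kappa(a_j)=0\,1^M\,0^{j+2}\,1\,0.
\end{equation}
In both cases:
\begin{enumerate}
\item[(K1)] for distinct $e,e'\in A\cup\{*\}$, $\kappa(e)$ is neither a prefix nor a suffix of $\kappa(e')$;
\item[(K2)] for $a\in A$, every occurrence of $\kappa(a)$ in the $\kappa$-image of a bi-infinite word is the image of an occurrence of $a$.
\end{enumerate}
For \eqref{eq:kappa}, property (K2) holds because the only maximal runs of at least three $0$s in an image are the central runs of the words $\kappa(a_j)$.

Put $\theta_i=\kappa\tau_1\cdots\tau_{i-1}$ and $v_{i,a}=\theta_i(a)$, so that $v_{1,a}=\kappa(a)$. Let $V=\lim_iv_{i,a_1}$.

\begin{proposition}\label{prop:example}
The subshift $X=X_V$ is infinite and minimal, and $\toprank(X)=|J|$.
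\end{proposition}

\begin{proof}
Applying $\tau_i$ turns a junction $a{*^t}b$ into the junction $a{*^t}f(b)$ between two blocks, and creates only allowed junctions inside blocks. So for each $i$, $V$ is the $\theta_i$-image of a word all of whose junctions are allowed. Every $v_{i+1,a}$ contains $v_{i,a_1}$, and the runs of $*$ are bounded. Hence $V$ is uniformly recurrent and $X$ is minimal.

For $k\geq1$ and $a\in A$, let $\zeta_a^k$ be the left-infinite word having every $\tau_k\cdots\tau_j(a)$ as a suffix. For $b\in f(A)$, let $\eta_b^k$ be the right-infinite word having every $\tau_k\cdots\tau_j(b)$ as a prefix. For $(a,t,b)\in J$ put
$$\xi^k_{a,t,b}=\zeta^k_a\,.\,{*^t}\eta^k_b,$$
where position $0$ follows the dot. Then $\xi^k_{a,t,b}=\tau_k(\xi^{k+1}_{a,t,b})$, so the point
$$x_{a,t,b}=\theta_k(\xi^k_{a,t,b})$$
does not depend on $k$. It belongs to $X$, because by (H2) the word $\theta_i(a{*^t}b)$ occurs in $V$ for every $i$.

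If $a{*^t}b$ is allowed and differs from $bb$, the points $\sigma^tx_{a,t,f(b)}$ and $x_{b,0,f(b)}$ agree on $[0,\infty)$. By (K1) they are distinct. Hence $X$ is infinite.

We next show that $\toprank(X)\leq|J|$. Given $u\in L(X)$, take $i$ so large that every $v_{i,b}$ contains $u$. For $b\in f(A)$ let $\alpha_b$ be a prefix of $v_{i,b}$ ending in $u$, and write $v_{i+1,a}=\alpha_{f(a)}\beta_a$. Apart from a finite prefix, $V$ is a concatenation of the words $\beta_a\kappa(*)^t\alpha_b$ with $(a,t,b)\in J$. These lie in $R_u$, so $\rho_X(u)\leq|J|$, and Theorem~\ref{thm:formula} applies.

For the reverse inequality we apply Lemma~\ref{lem:sep} to the points $x_{a,t,b}$, with
$$r=\max\{t:(a,t,b)\in J\}+\max_{a}|\kappa(a)|.$$
Two distinct triples with the same first entry give points with the same past. The futures of these points begin with words $\kappa({*^t}b)$ and $\kappa({*^{t'}}b')$, and by (K1) neither word is a prefix of the other. So (a) holds.

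It remains to check (b) for triples with different first entries; this also shows that the corresponding points are distinct. Write $x=x_{a,t,b}$ and $\xi^k=\xi^k_{a,t,b}$, and let $c\in A$ with $c\neq a$. Suppose that for some $\ell\geq0$,
\begin{equation}\label{eq:overlap}
x[-r,\ell)\ \text{ is a suffix of }\ \kappa(\zeta_c^1).
\end{equation}
Then $x[-r,\ell)$ ends with $\kappa(c)$. By (K2) this is the image of an occurrence of $c$ in $\xi^1$. Since $\xi^1(-1)=a\neq c$, we get $\ell>t$, and $x[0,\ell)$ is the $\kappa$-image of a prefix of $\xi^1[0,\infty)$.

Let $k$ be the largest integer such that
$$x[0,\ell)=\theta_k(q)\quad\text{for some prefix $q$ of }\xi^k[0,\infty).$$
There is a largest one, since such a $q$ must begin with ${*^t}b$ and $|v_{k,b}|\to\infty$. By \eqref{eq:overlap}, the word $\kappa(a)\theta_k(q)$ is a suffix of $\kappa(\zeta_c^1)=\theta_k(\zeta_c^k)$. For every symbol $e$, the word $\theta_k(e)$ ends with $\kappa(e)$. Using (K1) we can therefore cancel one symbol at a time from the right, and we find that $aq$ is a suffix of $\zeta_c^k$.

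Now $\zeta_c^k$ ends with $e\,c^{N_k}$, where $e\neq c$ is the last symbol of $h_c$. As $a\neq c$, the word $aq$ is not a suffix of $c^{N_k}$. Hence $aq=\xi^k[-1,|q|)$ ends with $e\,c^{N_k}$.

Consider where this occurrence of $c^{N_k}$ starts in $\xi^k=\tau_k(\xi^{k+1})$. If it started in a head $h_d$, then, being longer than $h_d$, it would include both the last symbol of $h_d$ and the letter $d$ that follows. These differ by (H1), so this is impossible. It therefore starts in a tail, which must be that of a block $\tau_k(c)$. Since it is preceded by $e\neq c$, it is the whole tail.

Thus $q$ ends at the end of a block, and $q=\tau_k(q')$ for a prefix $q'$ of $\xi^{k+1}[0,\infty)$. This contradicts the maximality of $k$. So (b) holds, and $\toprank(X)\geq|J|$.
\end{proof}

\subsection{The possible values of the two ranks}

\begin{theorem}\label{thm:main}
Every infinite minimal subshift $X\subseteq 2^\Z$ satisfies
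$$\max\{2,\symbrank(X)\}\leq\toprank(X)\leq(M(X)+1)\symbrank(X)^2.$$
Conversely, let $n,K,M$ be positive integers with $\max\{2,n\}\leq K\leq(M+1)n^2$. Then there is an infinite minimal subshift $X\subseteq2^\Z$ with
$$\symbrank(X)=n,\qquad\toprank(X)=K,\qquad M(X)=M.$$
It can be chosen to have a proper rank-$n$ construction with all spacers at most $M$, and so that every binary subshift conjugate to it has symbolic rank at least $n$.
\end{theorem}

\begin{proof}
The inequalities follow from Theorems~\ref{thm:upper} and~\ref{thm:lower}. For the converse, choose $f$ and a set $J$ with $|J|=K$ as follows.
\begin{itemize}
\item If $K\leq2n$, let $f$ be constant with value $a_1$, and take
$$A\times\{0\}\times\{a_1\}\subseteq J\subseteq A\times\{0,1\}\times\{a_1\}.$$
\item If $K>2n$, let $f$ be the identity. Take $J\subseteq A\times\{0,\dots,M\}\times A$ containing all the triples $(a_j,0,a_j)$ and $(a_j,0,a_{j+1})$, with indices modulo $n$.
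\end{itemize}
In both cases (J1) and (J2) hold. Use the coding \eqref{eq:kappa}. Choose the $N_i$ recursively, so large that for every $a$ the suffix $v_{i,a}^{N_i}$ occupies a proportion at least $1-2^{-i-2}$ of $v_{i+1,a}$.

By Proposition~\ref{prop:example}, $X=X_V$ is infinite and minimal, with topological rank $K$. The sets $S_0=\{0\}$ and $S_i=\{v_{i,a}:a\in A\}$ form a proper rank-$n$ construction of $V$ with spacers at most $M$. Since $1^M$ occurs in $\kappa(a_1)$, we have $M(X)=M$.

Let $C_a$ be the set of points of $X$ in which position $0$ lies within an occurrence of $\kappa(a)$. These sets are clopen, and by (K2) they are pairwise disjoint. Copies of $\kappa(a)$ occupy a proportion at least $1-\sum_{j\geq1}2^{-j-2}=3/4$ of each $v_{i,a}$. Averaging along these words gives an invariant probability measure on $X$ for which $C_a$ has measure at least $3/4$. By ergodic decomposition there is an ergodic measure with the same property.

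These $n$ ergodic measures are distinct. By Lemma~\ref{lem:measures}, $X$ and every binary subshift conjugate to it have symbolic rank at least $n$.
\end{proof}

The case $K=n$ shows that the bound in \cite[Theorem 6.9]{GL} is also best possible. Without spacers, the same family gives the following.

\begin{corollary}\label{cor:subst}
For every $n\geq2$ there is a primitive substitution on $n$ letters whose subshift has topological rank $n^2$. For $n=2$ one may take
$$0\mapsto01000,\qquad1\mapsto10111.$$
\end{corollary}

\begin{proof}
In Proposition~\ref{prop:example} let $f$ and $\kappa$ be the identity, let $J=A\times\{0\}\times A$, and let $N_i=N$ be constant. The symbol $*$ is not used, and $X$ is the subshift of the primitive substitution $a\mapsto h_aa^N$. For $A=\{0,1\}$ take $h_0=01$, $h_1=10$ and $N=3$.
\end{proof}

\section{Subshifts with unbounded spacers}\label{sec:unbounded}

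In this section $V$ has a finite rank construction, and $X=X_V$ is an essentially minimal Cantor system. By \cite[Corollary 5.3]{GL}, the second assumption holds whenever the construction is proper and $X$ is infinite. Theorem~\ref{thm:upper} covers the case $1^\Z\notin X$, so we now suppose that the minimal set is $\{1^\Z\}$.

We first note that a Kakutani--Rohlin partition of $X$ with names also factorizes a tail of $V$. Choose $r$ so that $x[-r,r)$ determines the atom of $x$. By Lemma~\ref{lem:V}(1), $V[j-r,j+r+1)\in L(X)$ for all large $j$. Thus every large position of $V$ is assigned an atom, and two consecutive positions are assigned the atoms of $x$ and $\sigma x$ for some $x\in X$. The positions assigned to the base are then the cuts of a factorization of a tail of $V$ into names. A condition on finitely many coordinates which holds on the base also holds at all but finitely many of these cuts.

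For $N\geq1$, let $d_N(V)$ be the least size of a set $S\subseteq\cF$ from which some tail of $V$ is built with all spacers at least $N$. We say that the spacers of a construction \emph{tend to infinity} if the least spacer of level $i$ tends to infinity with $i$.

\begin{theorem}\label{thm:unbounded}
Suppose $1^\Z\in X$. Then
$$\toprank(X)=1+\sup_Nd_N(V).$$
Moreover, let $m\leq\infty$ be the least rank of a construction of $V$ whose spacers tend to infinity, with $m=\infty$ if there is none of finite rank. Then $m\leq\toprank(X)\leq m+1$.
\end{theorem}

\begin{proof}
For the formula, by Theorem~\ref{thm:formula} it suffices to show that $\rho_X(1^N)=1+d_N(V)$. If $S$ is as in the definition of $d_N(V)$, then $\{1\}\cup\{v1^N:v\in S\}$ is contained in $R_{1^N}$. It covers $X$ by Lemma~\ref{lem:V}(2).

Conversely, let $P$ be optimal for $1^N$. The factorization of $1^\Z$ is unique, hence shift invariant, so $1\in P$. Since $P$ is a prefix code, its other words begin with $0$. As they lie in $R_{1^N}$, they have the form $v1^t$ with $v\in\cF$ and $t\geq N$. The partition of Proposition~\ref{prop:optimal} gives a $P$-factorization of a tail of $V$. Since $V$ has infinitely many zeros, $d_N(V)\leq|P|-1$. This proves the formula.

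If $m$ is finite, then $d_N(V)\leq m$ for all $N$, so $\toprank(X)\leq m+1$.

Now let $\toprank(X)=K<\infty$, and take a nested sequence $(\cP_i)_{i\geq1}$ with at most $K$ towers in each partition. The bases shrink to $1^\Z$. Passing to a subsequence, we may assume that all towers have names and that $x[-i,i)=1^{2i}$ on $B(\cP_i)$. The tower containing $1^\Z$ has the name $1$. Let $T_i\subseteq\cF$ be obtained from the names of $\cP_i$ that contain a $0$ by deleting their initial and final $1$s. Then $|T_i|\leq K-1$.

The least number of zeros in a word of $T_i$ tends to infinity. To see this, fix a level $S_k$ of the given construction of $V$, and let $i$ exceed the lengths of its words. For $v\in T_i$, the word $1^iv1^i$ occurs in $V$. In the building of $V$ from $S_k$, the word that covers the first $0$ of $v$ must lie inside $v$. So $v$ has at least $2^k$ zeros.

After passing to a further subsequence, each word of $T_1$ has at least two zeros, and each word of $T_{i+1}$ has more zeros than any word of $T_i$. Every word of $T_{i+1}$ is then built from $T_i$. The spacers are at least $2i$, because consecutive words of $T_i$ are separated by a visit to $B(\cP_i)$.

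Let $D_i$ be the set of cuts of the factorization of a tail of $V$ given by $\cP_i$. We take the tail far enough out that every cut is at the center of a word $1^{2i}$. All but finitely many elements of $D_{i+1}$ lie in $D_i$. So we can choose $j_1<j_2<\cdots$ with $j_i,j_{i+1}\in D_i$, such that $V[0,j_1)$ contains two zeros and each $V[j_i,j_{i+1})$ contains a zero.

Let $w_i$ be $V[0,j_i)$ with its final $1$s deleted. Then $w_{i+1}$ is built from $\{w_i\}\cup T_i$, starting with $w_i$, with spacers at least $2i$. The sets $\{0\}$ and $\{w_i\}\cup T_i$, for $i\geq1$, therefore form a rank-$K$ construction of $V$ whose spacers tend to infinity. Hence $m\leq K$.
\end{proof}

Combining Theorems~\ref{thm:upper} and~\ref{thm:unbounded}, we obtain the following.

\begin{corollary}\label{cor:nonmin}
Suppose $V$ has a finite rank construction and $X_V$ is an essentially minimal Cantor system. Then $X_V$ has finite topological rank if and only if either the runs of $1$s in $V$ are bounded, or $V$ has a finite rank construction whose spacers tend to infinity.
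\end{corollary}

\end{document}
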